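# First-order transitions of compartmentalized surface models: a proof for large compartments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two skeleton models of closed, tensionless surfaces in $\mathbb R^3$ are studied rigorously. Both have a Gaussian bond potential and a bending energy $b\sum(1-\cos\theta)$ on chains of $L$ bonds joined at rigid junctions. The first has rod-shaped junctions and round compartments. We prove that it has first-order transitions in the thermodynamic limit at finite, large $L$, and that their number grows without bound with $L$. Asymptotically, the $m$-th transition lies at $b=27L^2\ln(1+1/m)/[4\pi^2(2m+1)]$, has latent heat $\frac32\ln(1+1/m)$ per chain bond, and reduces the mean square size of the compartments by the factor $m/(m+1)$. The second model is Koibuchi's, with plate junctions. We prove that its free energy for $L\to\infty$ has a singularity with $0.04<b/L^2\le 9/8$.

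**PACS.** 64.60.-i, 68.60.-p, 87.16.Dg

## 1 Introduction

The order of the crumpling transition in the surface model of Helfrich, Polyakov and Kleinert [1] has long been disputed. Some simulations favour first order [2], and renormalization group calculations have supported both answers [3].

Cell membranes are divided into compartments by a cytoskeleton. Koibuchi [4,5] simulated spheres whose only bending energy lies on such a skeleton, and reported first-order collapsing and surface fluctuation transitions for $L=6$ and $L=11$. Later simulations treated fluid compartments [6] and bare meshworks [7]. In the meshwork with rigid junctions the fluctuation transition appeared continuous. All this evidence comes from finite lattices. We know of no proof that this Hamiltonian has a first-order transition, and of no analytic result for the transition point.

We use $1/L$ as a small parameter. The entropy of the bond vectors favours long chains, and the Gaussian surface pulls them inward. A chain can meet both demands by coiling, which becomes favourable when $b$ is of order $L^2$. Related single-ring phenomena are the buckling of an elastic loop spanned by a soap film [8] and the discontinuous condensation of a ring into a multiply wound toroid [9].

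First, we prove first-order transitions for a model with the Hamiltonian of [4] but with different junctions and lattice. The proof uses chessboard estimates [10,11] and the forbidden-gap argument [12,13]. These tools have been applied to nonlinear spin models [14] and to scalar gradient fields [15]. The new ingredient is a sharp inequality for closed chains in $\mathbb R^3$, Lemma 3.

Second, we return to the unmodified skeleton model of [4], prove that it has a transition at large $L$, and bound its position. We do not determine the order of that transition.

## 2 Rod Junction Model

We begin with definitions common to both models. A triangulated sphere is divided into $N_C$ compartments, each bounded by three chains of $L$ bonds. The number of chain bonds is $\mathcal N=\frac32LN_C$. The chains end at corners of rigid junctions of fixed size $R$, which can translate and rotate. As in [4],
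$$
S=S_1+bS_2,\qquad S_1=\sum_{(ij)}|X_i-X_j|^2,\qquad S_2=\sum(1-\cos\theta)=\tfrac12\|\xi\|^2 .
$$
The sum $S_1$ runs over all bonds. The sum $S_2$ runs over the $L+1$ joints of each chain, including the two joints with the virtual bonds that connect junction centres to corners. The vector $\xi$ lists the differences of the unit bond vectors at these joints.

We fix the position of one junction and integrate out the interiors of the compartments. Up to a factor independent of $b$,
$$
Z=\int dX\,W(X)\,e^{-bS_2},\qquad W(0)=1,
$$
where $dX$ now refers to the skeleton alone. We put
$$
b=\beta L^2,\qquad \nu=\frac{4\pi}{b}\Big(\frac{e}{6L}\Big)^{3/2},\qquad F=-\frac1{\mathcal N}\ln\frac{Z}{\nu^{\mathcal N}} .
$$

**Skeleton.** Take an $\ell\times\ell$ square of unit blocks, with $\ell$ even. Cut each block along the diagonal joining its (even, even) and (odd, odd) corners. Two copies of the square, glued along their boundary, form a sphere. Every edge is a chain and every vertex is a junction.

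Colour the junctions as (even, even), (odd, odd) or mixed. Each compartment then has one junction of each colour.

**Junctions.** A junction is a rigid rod of length $R$. Chains leading to one of the other two colours attach at one end, and the remaining chains attach at the other end. A six-valent rod can be viewed as the hexagon of [4] folded onto a segment.

The boundary of a compartment is a *ring* of three chains and three rods, with $M=3(L+1)$ bonds $v_j=X_{j+1}-X_j=r_jt_j$, $|t_j|=1$. We take $L$ odd, so that $M$ is even. We label all rings in the same way by colour, so adjacent rings give their common chain the same indices. Every joint belongs to two rings, and hence
$$
S_2=\tfrac14\sum_c\sum_j|t_{j+1}-t_j|^2, \tag{1}
$$
where $c$ runs over the compartments.

**Compartments.** Inside each ring lie $D$ concentric rows of the regular triangular lattice, each with $M$ vertices. The last row is closed by an arbitrary triangulated disc, the *core*, which is the same for all compartments. The core may also be fluid, that is, summed over a finite set of triangulations.

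For a field $y$ on a ring, let $\overline y$ be its average. Let $p_k(y)$, $0\le k\le M/2$, be the mean square of its component in the Fourier modes $\pm k$. Put $s_k=\sin(\pi k/M)$, $c_k=\cos(\pi k/M)$ and
$$
Q_0(X)=M\sum_k\lambda_k\,p_k(X),\qquad \lambda_k=2s_k\sqrt{3+s_k^2}.
$$
Each ring bond is counted with weight $\frac12$ in each of its two compartments.

In mode $k$, the layer between rows with amplitudes $f,f'$ has energy $2(1+s_k^2)(|f|^2+|f'|^2)-4c_k\operatorname{Re}f\bar f'$ per vertex. Define $\chi_k$ by $\cosh\chi_k=(1+s_k^2)/c_k$. Minimizing over the rows gives $\lambda_k\tanh D\chi_k$ if the core is deleted, and $\lambda_k\coth D\chi_k$ if the core is collapsed to the centre of mass of the ring. Every core gives a quadratic form between these two. Since $\chi_k\ge \mathrm{const}/L$ for $k\ge1$,
$$
W=\prod_cW_c,\qquad e^{-(1+o(1))Q_0}\le W_c\le e^{-(1-o(1))Q_0}. \tag{2}
$$
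This also holds for a fluid core, because $W_c$ is then a weighted average of such Gaussians.

Throughout, $o(1)$ refers to $L\to\infty$, together with $D/L\to\infty$ in this model. It is uniform in $N_C$, in the core, and in $\beta$ on compact subsets of $(0,\infty)$.

## 3 Plate Junction Model

This is the skeleton model of [4]. Each edge of the icosahedron is divided into $\ell K$ bonds, where $K=L+2$, and the faces are triangulated regularly. The junction centres form the sublattice of spacing $K$. Each centre and its neighbours form a rigid regular hexagon, or a pentagon at the twelve corners. Thus $N_C=20\ell^2$.

We include the virtual bonds in $S_1$, which only adds a constant of order $N_C$. Then $W=e^{-Q}$, where $Q$ is the minimum of $S_1$ over the interior vertices.

## 4 Bounding Technique

The two lemmas of this section apply to both models. In the rod model we write $Q=\sum_cQ_0$. The index $e$ runs over chain bonds, with length $r_e$ and direction $t_e$.

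**Lemma 1.** *Let $\omega_e>0$ be uniformly bounded functions of the bond directions and junction orientations. Assume that $\ln\omega_e$ changes by $o(1)$ when every $t_e$ moves by at most $L^{-4}$. Let $B$ be a fixed symmetric matrix with $0\le B\le(1-L^{-1/2})b$ and $\operatorname{tr}B=O(bN_C\ln L)$. Then*
$$
\int dX\prod_e\Big(\omega_e^3e^{-\sqrt{6L}\,\omega_er_e}\Big)\,e^{-bS_2+\frac12\xi\cdot B\xi}\le\nu^{\mathcal N}e^{-\frac32\mathcal N+o(\mathcal N)} .
$$

*Proof.* Fix the junction orientations and choose a spanning tree of the junction graph. In each chain outside the tree, call one bond dependent. The other chain bonds are coordinates with unit Jacobian.

Bound the factor of each dependent bond by a constant. Replace its direction by any unit vector within distance $L^{-4}$. This multiplies each $\omega_e$ by $1+o(1)$ and changes the quadratic form in $\xi$ by $o(\mathcal N)$. Average over the replacements and extend their range to the whole sphere, at a cost $L^{O(N_C)}$.

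All directions are now independent variables. Each radial integral $\int r^2dr$ gives $2(6L)^{-3/2}(1+o(1))$.

For the angular integrals, write $e^{\frac12\xi\cdot B\xi}=\mathbb E\,e^{y\cdot\xi}$, where $y$ is a centred Gaussian vector with covariance $B$. Completing the square gives
$$
e^{-\frac b2\|\xi\|^2+y\cdot\xi}=e^{\|y\|^2/2b}\,e^{-\frac b2\|\xi-y/b\|^2}.
$$
Uniformly in $z\in\mathbb R^3$,
$$
\int_{S^2}e^{-\frac b2|t-z|^2}dt=\frac{2\pi}{b|z|}\Big(e^{-\frac b2(1-|z|)^2}-e^{-\frac b2(1+|z|)^2}\Big)\le\frac{2\pi}b(1+o(1)).
$$
On each chain, bound the factor of the last joint by 1 and integrate the $L$ directions from that end. This gives $(2\pi/b)^{\mathcal N}e^{o(\mathcal N)}$. Finally,
$$
\mathbb E\,e^{\|y\|^2/2b}=\det(1-B/b)^{-1/2}\le e^{\sqrt L\operatorname{tr}B/2b}=e^{o(\mathcal N)} .\qquad\square
$$

**Lemma 2.** *Let $x$ map each chain, parametrized by $[0,1]$, onto a segment or circular arc with speed $a$ and unit tangent $T$, where $|T'|=\tau$. Assume that the end tangents fit the virtual bonds of suitably oriented junctions. Let $X^0$ place the skeleton vertices at equally spaced points of $\sqrt L\,x$, and suppose that $Q(X^0)\le(\kappa a^2+o(1))\mathcal N$. Then*
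$$
F\le\tfrac32\ln\kappa+\tfrac12\beta\tau^2+o(1).
$$

*Proof.* Rescale $x$ so that $\kappa a^2=\frac32$. Restrict each junction to within distance 1 of its target position and within $L^{-3}$ of its target orientation. This costs $L^{O(N_C)}$.

On one chain, put $T_i=T(i/(L+1))$ and $\phi_i=\sin(\pi i/(L+1))$, and write
$$
v_i=r_i(T_i+w_i+\phi_i\lambda),\qquad w_i\perp T_i,\qquad i=1,\dots,L .
$$
For fixed $\lambda\in\mathbb R^3$ we have $d^3v_i=(1+\phi_i\lambda\cdot T_i)\,r_i^2dr_i\,d^2w_i$. Average this representation over $|\lambda|\le L^{-1/3}$. The delta function prescribing $\sum v_i$ then fixes $\lambda$ and leaves the factor $(\sum\phi_ir_i)^{-3}$. The other Jacobian factors contribute $e^{o(L)}$.

Let $\alpha_i\in\mathbb R^2$ be the coordinates of $w_i$ in a smooth normal frame, with $\alpha_0=\alpha_{L+1}=0$. Give them the weight $e^{-\frac b2\|\nabla\alpha\|^2}$, where $\nabla$ is the difference along the chain. The total mass of this weight is $(2\pi/b)^L/(L+1)$. Give the $r_i$ independent densities proportional to $r^2e^{-3\sqrt Lr/a}$.

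By the Chebyshev and Kolmogorov inequalities, the following hold with probability at least $\frac12$:

- $\sum r_i=a\sqrt L(1+o(1))$, $\sum\phi_ir_i\asymp\sqrt L$ and $\sum r_i^2=O(1)$;
- all partial sums of $(r_i-a/\sqrt L)T_i$ are $O(\ln L)$;
- $\max|w_i|\le L^{-1/2}\ln L$ and $b\|\nabla\alpha\|^2=O(L)$.

On this event $\lambda=O(L^{-1/2}\ln L)$. The error $E=X-X^0$ is $O(\ln L)$, and $\sum|\nabla E|^2=O(1)$ around each compartment. Extend $E$ inward, tapering it linearly to zero over $\sqrt L$ rows. This costs $O(\sqrt L\ln^2L)$ per compartment, so $Q(X)\le\frac32\mathcal N+o(\mathcal N)$.

The vectors $T_i+w_i+\phi_i\lambda$ have length at least $1-|\lambda|$. The bending energy of the chain is therefore at most
$$
(1+o(1))\tfrac b2\|\nabla T+\nabla w+\lambda\nabla\phi\|^2+o(L)=\tfrac12\beta\tau^2L+\tfrac b2\|\nabla\alpha\|^2+o(L).
$$
Here the cross term $b\,\nabla T\cdot\nabla w$ is $O(L\max|w_i|)$ by summation by parts.

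Up to $e^{o(1)}$, each bond thus contributes
$$
2\Big(\frac{ea}{3\sqrt L}\Big)^3\cdot\frac{2\pi}b\cdot e^{-\frac32-\frac12\beta\tau^2}=\nu\,\kappa^{-3/2}e^{-\frac12\beta\tau^2}.\qquad\square
$$

A joint costs at most $2b$. The conclusion therefore survives if the tangents fail to fit at $o(N_C/L)$ junctions.

## 5 Rod Model Transitions

Let $X_C^2$ be the mean square radius of a ring, $\overline{|X-\overline X|^2}$, averaged over the compartments. Put
$$
\gamma=\frac{4\pi^2}{9}\beta,\qquad \gamma_m=\frac{3\ln(1+1/m)}{2m+1}.
$$

**Theorem 1.** *Fix $m\ge1$. There is an interval $I$ around $\gamma_m$ such that the following holds for all sufficiently large odd $L$ and sufficiently large $D/L$, with any core.*

*The free energy $f(b)=-\lim_{\ell\to\infty}\mathcal N^{-1}\ln Z$ exists, and it is not differentiable at a point*
$$
b_m=\Big(\frac{27\ln(1+1/m)}{4\pi^2(2m+1)}+o(1)\Big)L^2 .
$$
*For $\gamma\in I$, put $n=m$ if $b>b_m$ and $n=m+1$ if $b<b_m$. Then all limit points as $\ell\to\infty$ satisfy*
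$$
\frac{b\langle S_2\rangle}{\mathcal N}=1+\frac\gamma2n^2+o(1),\qquad \frac{\langle X_C^2\rangle}L=\frac{3\sqrt3}{8\pi n}+o(1).
$$
*In particular, the latent heat per chain bond is $\frac32\ln(1+1/m)+o(1)$.*

In phase $n$ a typical ring is a circle traversed $n$ times. At the first transition, $b_1\approx0.158L^2$, open discs collapse to doubly covered discs and $X_C^2$ is halved.

### 5.1 An inequality for one ring

Let $t$ be any field of unit vectors on a ring, and write $p_k=p_k(t)$, so that $\sum p_k=1$. Let $\mu_k\in\{m,m+1\}$ have the parity of $k$. Split $t=u+u'$, where $u$ contains the modes with the parity of $m$.

The shift $j\mapsto j+M/2$ sends $t$ to $\pm(u-u')$, which also has unit length. Hence, at every site,
$$
u\cdot u'=0,\qquad g+h=1,\qquad\text{where } g=|u|^2,\quad h=|u'|^2 .
$$
Let $w$ be the component of $t$ in the modes $\pm(m+2)$. Define
$$
z=\frac{u-\varepsilon w}{\sqrt m}+\frac{u'}{\sqrt{m+1}},\qquad\varepsilon=\frac1{3(m+1)},\qquad d^0=1-p_m-p_{m+1}+\overline{gh}.
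$$

**Lemma 3.** *The product $z\cdot t$ lies between positive constants depending only on $m$. There are $\eta\in(0,\frac12]$ and a neighbourhood of $\gamma_m$ in which*
$$
\frac32\sum_kk\,p_k(z)-3\,\overline{\ln(z\cdot t)}+\sum_k\Big(\frac\gamma2\mu_k^2-\frac32\ln\mu_k\Big)p_k+\eta d^0\le\frac32+\sum_ka_kp_k, \tag{3}
$$
*with coefficients independent of $t$ and $M$ that satisfy $a_k\le\frac\gamma2k^2$ and $a_k=O(1+k)$.*

*Proof.* Put $\vartheta=1-\sqrt{m/(m+1)}$ and $p=p_{m+2}$. Then
$$
\sqrt m\,z\cdot t=(1-\vartheta h)(1-y),\qquad y=\frac{\varepsilon\,w\cdot t}{1-\vartheta h}.
$$
Since $|w|^2\le2p\le2$, we have $|y|\le\frac13$. This proves the first claim and gives $\ln(1-y)\ge-y-y^2$. Also $\overline{y^2}\le\varepsilon^2p\,(m+1)/m$.

The term $w\cdot u'/(1-\vartheta h)$ changes sign under the shift, so its average vanishes. Using $\overline{w\cdot u}=p$, we obtain
$$
\overline y\le\varepsilon p+\overline{\vartheta h\sqrt g\;\frac{\varepsilon|w|}{1-\vartheta}}\le\varepsilon p+\frac{\vartheta^2}4\overline{gh}+\varepsilon^2\frac{m+1}m\,p .
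$$
The second derivative of $\ln(1-\vartheta h)$ in $h$ is at most $-\vartheta^2$. Therefore $\ln(1-\vartheta h)\ge h\ln(1-\vartheta)+\frac12\vartheta^2gh$. Together these bounds give
$$
\overline{\ln(z\cdot t)}\ge-\frac12\sum_kp_k\ln\mu_k+\frac{\vartheta^2}4\overline{gh}-\Big(\varepsilon+2\varepsilon^2\frac{m+1}m\Big)p .
$$
We also have
$$
\sum_kk\,p_k(z)=\sum_k\frac k{\mu_k}p_k-(2\varepsilon-\varepsilon^2)\frac{m+2}m\,p .
$$
In (3), the terms containing $\varepsilon$ add up to
$$
\frac pm\big[-6\varepsilon+(\tfrac{15}2m+9)\varepsilon^2\big]\le-\frac p{m(m+1)} .
$$
Thus (3) holds for $\eta\le\frac34\vartheta^2$, with
$$
a_k=\frac32\,\frac{k-\mu_k}{\mu_k}+\frac\gamma2\mu_k^2-\frac{\mathbf 1_{k=m+2}}{m(m+1)}+\eta\,\mathbf 1_{k\ne m,m+1}.
$$

For $k=m$ and $k=m+1$ we have $a_k=\frac\gamma2k^2$. For the other $k$, at $\eta=0$,
$$
\frac\gamma2k^2-a_k=\frac{k-\mu_k}{2\mu_k}\big[\gamma\mu_k(k+\mu_k)-3\big]+\frac{\mathbf 1_{k=m+2}}{m(m+1)}. \tag{4}
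$$
The midpoint and trapezoid rules for $\int dx/x$ give
$$
\frac6{(2m+1)^2}<\gamma_m<\frac3{2m(m+1)} .
$$
At $\gamma=\gamma_m$, expression (4) is positive in each of the three cases:

- If $k<m$, then $k<\mu_k$ and $\mu_k(k+\mu_k)\le2m(m+1)$, so both factors are negative.
- If $k\ge m+3$, then $\mu_k(k+\mu_k)\ge2m(m+2)>\frac12(2m+1)^2$, so both factors are positive.
- If $k=m+2$, then (4) exceeds $\frac1{m(m+1)}-\frac3{m(2m+1)^2}>0$.

Since (4) grows like $k^2$, positivity persists for small $\eta$ and nearby $\gamma$. $\square$

### 5.2 An exponential moment bound

Besides the sphere, we use the torus of $2\ell\times2\ell$ blocks. Everything in this subsection holds for both.

Put $\kappa_1=3\sqrt3/\pi$ and $\sigma^2=\frac32\kappa_1L$. Completing the square in each Fourier mode gives
$$
Q_0(X)=\sigma\sum_jz_j\cdot v_j-Q_0(X^z)+Q_0(X-X^z), \tag{5}
$$
where $X^z$ depends linearly on $z$ and satisfies
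$$
p_k(X^z)=\frac{\sigma^2p_k(z)}{4(3+s_k^2)}\quad(k\ge1),\qquad Q_0(X^z)\le\frac94L\sum_kk\,p_k(z). \tag{6}
$$

For each compartment define
$$
P_c=\overline g,\qquad d_c=d^0+Q_0(X-X^z)/L,
$$
and let $P$ and $d$ be their averages over $c$. Define also
$$
\Phi_n=\frac32\ln\frac{\kappa_1}n+\frac\gamma2n^2,\qquad\Psi=P\Phi_m+(1-P)\Phi_{m+1},\qquad\Phi_*=\min(\Phi_m,\Phi_{m+1}).
$$
The values $\Phi_m$ and $\Phi_{m+1}$ cross at $\gamma_m$. We claim that
$$
\int dX\,We^{-bS_2}\,e^{\mathcal N(\Psi+\eta d)}\le\nu^{\mathcal N}e^{o(\mathcal N)}. \tag{7}
$$

To prove this, insert (5) into (2) and drop the positive rod terms $z_j\cdot v_j$. A chain bond shared by $c$ and $c'$ then carries the factor $e^{-\sqrt{6L}\,\omega_er_e}$, where
$$
\omega_e=(1-o(1))\sqrt{\kappa_1}\;\tfrac12(z^c+z^{c'})\cdot t_e .
$$
These $\omega_e$ satisfy the hypotheses of Lemma 1. By concavity of the logarithm,
$$
3\sum_e\ln\omega_e\ge\tfrac32\mathcal N\ln\kappa_1+\tfrac32L\sum_c3\,\overline{\ln(z\cdot t)}-o(\mathcal N).
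$$
The last term of (5) absorbs the second part of $\eta d_c$. By (6) and Lemma 3,
$$
We^{\mathcal N(\Psi+\eta d)}\le\prod_e\Big(\omega_e^3e^{-\sqrt{6L}\,\omega_er_e}\Big)\exp\Big(\tfrac32\mathcal N+\tfrac32L\sum_c\sum_ka_kp_k+o(\mathcal N)\Big).
$$

By (1), $bS_2=\frac32L\sum_c\sum_k\frac\gamma2\tilde k^2p_k$, where $\tilde k=\sqrt{L/(L+1)}\,Ms_k/\pi$. We have $\tilde k\ge k/2$, and $\tilde k\to k$ for fixed $k$. Hence, uniformly in $k$,
$$
a_k\le a_k'+o(1),\qquad a_k'=\min\big\{\max(a_k,0),\,(1-L^{-1/2})\tfrac\gamma2\tilde k^2\big\}.
$$
Since $a'_0=0$, the sum $\frac32L\sum_c\sum_ka'_kp_k$ is a quadratic form $\frac12\xi\cdot B\xi$, and $0\le B\le(1-L^{-1/2})b$. Since $a_k'/\tilde k^2=O(1/k)$, its trace is $O(bN_C\ln L)$. Lemma 1 now gives (7).

For the opposite bound, map every ring onto the same circle, traversed $n$ times. This fits the rods. With $\lambda_n\sim2\pi\sqrt3\,n/M$ we find $\kappa=\kappa_1/n$ and $\tau=2\pi n/3$. Lemma 2 gives $F\le\Phi_*+o(1)$.

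Put $\mathcal E=bS_2/\mathcal N$ and $\mathcal M=Pm^2+(1-P)(m+1)^2$. Apply (7) at rigidity $(1+\zeta)b$ and divide by $Z$. For $\gamma$ in a short interval $I$ around $\gamma_m$ and for small $|\zeta|$,
$$
\Big\langle\exp\mathcal N\Big[\Psi-\Phi_*+\eta d-\zeta\big(\mathcal E-\tfrac\gamma2\mathcal M\big)+\ln(1+\zeta)\Big]\Big\rangle\le e^{\epsilon\mathcal N},\qquad 0<\epsilon=o(1). \tag{8}
$$

Note that $\Psi\ge\Phi_*$ and $d\ge0$. Taking $\zeta=0$ and using Jensen's inequality gives
$$
\langle\Psi\rangle-\Phi_*=o(1),\qquad\langle d\rangle=o(1). \tag{9}
$$
Taking $\zeta=\pm\sqrt\epsilon$ gives
$$
\mathcal E=1+\tfrac\gamma2\mathcal M+o(1). \tag{10}
$$
This holds in expectation by Jensen's inequality. By Markov's inequality it also holds with probability tending to 1 as $\ell\to\infty$.

### 5.3 The thermodynamic limit

**Lemma 4.** *At fixed $L$, $D$ and $b$, the limit $f(b)$ exists and is the same for the sphere and the torus.*

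*Proof.* The weight is a product over compartments, each factor being at most $\exp(-\frac12\sum_j|v_j|^2)$. Let $Z^\square_\ell$ be the integral of this product over one $\ell\times\ell$ square with free boundary.

In a square, sphere or torus of size $\ell$, place disjoint squares of even size $\ell_0$, separated by corridors of width 2. They leave a fraction $O(1/\ell_0+\ell_0/\ell)$ uncovered. In the uncovered part, keep only the Gaussian factors on a spanning tree that connects the small squares and the remaining vertices. Integrating gives
$$
\limsup_{\ell\to\infty}\frac{\ln Z}{N_C}\le\frac{\ln Z^\square_{\ell_0}}{2\ell_0^2}+O(1/\ell_0).
$$
Thus the limit exists for squares, and it is an upper bound for the other two geometries.

Conversely, the sphere has $Z=\int U^2$, where $U$ is the weight of one square as a function of its boundary variables. Confining all vertices to a ball of fixed radius shows that $Z^\square_\ell\ge e^{-O(\ell^2)}$. The Gaussian upper bound then shows that at least half of the weight of $Z^\square_\ell$ has $\sum|v_j|^2=O(\ell^2)$. The corresponding boundary variables occupy a volume $e^{O(\ell\ln\ell)}$. By the Cauchy–Schwarz inequality,
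$$
Z\ge(Z^\square_\ell)^2e^{-O(\ell\ln\ell)} .
$$
For the torus, apply this argument twice, gluing two squares into a cylinder and then two cylinders into a torus. $\square$

### 5.4 Exclusion of mixed states

Fix a small $\delta>0$, and call a compartment *good* if $d_c\le\delta$.

Let $t^{(m)}$ and $t^{(m+1)}$ be the components of $t$ in the modes $\pm m$ and $\pm(m+1)$. In a good compartment they approximate $u$ and $u'$ to within $\sqrt\delta$ in root mean square. Also $\overline{|u||u'|}\le\sqrt\delta$. Hence
$$
\overline{|t^{(m)}|\,|t^{(m+1)}|}\le3\sqrt\delta .
$$
A nonzero trigonometric polynomial has finitely many zeros on the circle. By compactness, the left side is therefore at least $\mathrm{const}\sqrt{p_mp_{m+1}}$ for large $M$.

So one of $p_m,p_{m+1}$ is $1-O(\delta)$. We call the corresponding index the *type* of the compartment. Accordingly $P_c$ is $1-O(\delta)$ or $O(\delta)$.

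Modes $m$ and $m+1$ are linearly independent on a third of the circle. For small $\delta$, two good compartments that share a chain thus have the same type.

Now work on the torus. Reflection in a horizontal or vertical skeleton line preserves the colours, and hence the compartment weights. Given the variables on the two lines fixed by the reflection, the two halves are independent mirror copies. The measure is therefore reflection positive. All our events are translation invariant in $\mathbb R^3$, so the fixed junction may be chosen on these lines.

Call a block *bad* if one of its two compartments is not good. This event is preserved by the reflections. The chessboard estimate [10; 11, Sect. 5] then states that
$$
\operatorname{Prob}(k\text{ given blocks are bad})\le\operatorname{Prob}(\text{all blocks are bad})^{k/4\ell^2}.
$$
If all blocks are bad, then $d\ge\delta/2$. Since $\mathcal N=3L\cdot4\ell^2$, (8) with $\zeta=0$ bounds the right side by $e^{-\eta\delta Lk}$ for large $L$.

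Suppose two good blocks have different types. Every path of edge-adjacent blocks between them contains a bad block. Hence some set of bad blocks, connected through edges or corners, surrounds one of them or winds around the torus. There are at most $\mathrm{const}^k$ such sets of size $k$, since a winding set has $k\ge2\ell$.

Summing over $k$ shows that, uniformly in $c$, $c'$ and $\ell$,
$$
\langle P_c(1-P_{c'})\rangle=O(\delta)+O(e^{-\eta\delta L}).
$$
As $\delta$ is arbitrary,
$$
\langle P(1-P)\rangle=o(1)\quad\text{on the torus.} \tag{11}
$$

### 5.5 Proof of Theorem 1

The function $f$ is concave. At each point of differentiability, $\mathcal E$ converges in probability to $bf'(b)$. By (10) and (11),
$$
\frac{bf'(b)}\gamma=\frac1\gamma+\frac{n^2}2+o(1)\qquad\text{for some } n\in\{m,m+1\}.
$$
If $I$ is short, the two choices of $n$ give two disjoint bands of values. By (9), $n=m$ at any fixed distance above $\gamma_m$, and $n=m+1$ at any fixed distance below it.

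The left side is a constant multiple of $f'(b)$, so it is nonincreasing. It therefore passes from one band to the other by a single jump, at a point with $\gamma=\gamma_m+o(1)$. This point is $b_m$. The jump of $bf'$ is $\frac12\gamma_m(2m+1)+o(1)$, which is the stated latent heat.

By Lemma 4, $f$ is also the free energy of the sphere. There the limit points of $\langle S_2\rangle/\mathcal N$ lie between the one-sided derivatives of $f$. This gives the first formula of the theorem. With (10), it also gives $\langle P\rangle=1-o(1)$ for $b>b_m$ and $\langle P\rangle=o(1)$ for $b<b_m$.

Finally, $Q_0(Y)\ge\mathrm{const}\sum_{k\ge1}p_k(Y)$ for every $Y$. Apply this to $Y=X-X^z$ and use (6):
$$
\frac{\overline{|X-\overline X|^2}}L=\frac{\kappa_1}8\Big(\frac{P_c}m+\frac{1-P_c}{m+1}\Big)+O\big(\sqrt{d_c}+d_c\big)+o(1).
$$
Averaging over $c$ and using (9) gives the second formula. $\square$

## 6 Plate Model Transition

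In this section $\ell\to\infty$ first, and then $L\to\infty$.

**Theorem 2.** *In the plate model, every limit point of $F$ satisfies*
$$
\tfrac32(1-u+\ln u)\le F(\beta)\le\min\big\{0,\;2\pi^2\beta-\tfrac32\ln\tfrac{12}7\big\},\qquad u=\min\{1,\tfrac89\beta\}.
$$
*Consequently, every subsequential limit function is non-analytic at a point $\beta_c$ with*
$$
0.04<\frac{3\ln(12/7)}{4\pi^2}\le\beta_c\le\frac98 .
$$
*For $\beta>9/8$, the bending energy $b\langle S_2\rangle/\mathcal N$ tends to the equipartition value 1.*

*Proof.* **Upper bounds.** We apply Lemma 2 twice. Its hypotheses fail only along the edges of the icosahedron. The $O(\ell)$ junctions and compartments there contribute $O(\ell L^2)$, which is negligible as $\ell\to\infty$.

The flat-faced icosahedron has $\tau=0$ and $\kappa=1$, so $F\le0$.

For a coiled state, let $y_1,y_2,y_3$ be the barycentric coordinates of one compartment, extended affinely over its face. Let $\mathbf c_1,\mathbf c_2,\mathbf c_3$ be the vertices of a unit equilateral triangle centred at the origin, with unit normal $\mathbf n$. Put
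$$
x=\frac a{2\pi}\sum_{j=1}^3\Big(\mathbf c_j\sin2\pi y_j-\frac{\mathbf n}2\cos2\pi y_j\Big).
$$
On a line where $y_3$ is an integer, with $s=y_2$, this equals
$$
\frac a{2\pi}\Big[(\mathbf c_2-\mathbf c_1)\sin2\pi s-\mathbf n\cos2\pi s-\frac{\mathbf n}2\Big].
$$
So every chain is a circle with speed $a$ and $\tau=2\pi$. At each junction $\nabla x$ is $a$ times an isometry, so the plates fit.

The three waves are orthogonal and have squared wave number $16\pi^2/3$. The mean of $|\nabla x|^2$ is therefore $\frac43(\frac12+\frac38)a^2=\frac76a^2$, compared with $2a^2$ in the flat state. Using $x$ itself in the interiors, we may take $\kappa=7/12$. This gives the second upper bound.

**Lower bound.** Split $S_1$ among the 20 faces, giving boundary bonds weight $\frac12$. Extend $X$ from one face, by even reflection, to the torus made of six copies of that face.

On this torus let $J$ be the unit bond vector on every skeleton bond, virtual bonds included, and zero elsewhere. Write $J=J_1+J_2+J_3$ according to the lattice directions $\mathbf e_i$. Let $\rho=\sum_i\rho_i$ be its divergence. With the unitary Fourier transform and any $\omega>0$,
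$$
\|\nabla X\|^2\ge\sqrt{6L}\,\omega\,(J,\nabla X)-\frac32L\omega^2\sum_{q\ne0}\frac{|\hat\rho(q)|^2}{\Lambda(q)},\qquad\Lambda(q)=\sum_i|e^{\mathrm iq\cdot\mathbf e_i}-1|^2. \tag{12}
$$
Here $(J,\nabla X)$ is the total length of the skeleton bonds.

The fields $J_i$ and $\rho_i$ are supported on parallel lines spaced $K$ rows apart. Hence $|\hat J_i|$ and $|\hat\rho_i|$ are constant on the $K$-point orbits of $q\mapsto q+G_i$, where $G_i\perp\mathbf e_i$ and $|G_i|=G=4\pi/(\sqrt3K)$. We split the sum in (12) at $|q|=G/2$.

The disc $|q|<G/2$ meets each orbit at most once, and $|\hat\rho|^2\le\Lambda\sum_i|\hat J_i|^2$. The disc therefore contributes at most $\|J\|^2/K$, which is the number of chains on the torus.

Outside the disc use $|\hat\rho|^2\le3\sum_i|\hat\rho_i|^2$. Near zero $\Lambda(q)\sim\frac32|q|^2$, and throughout the Brillouin zone $\Lambda(q)\ge\mathrm{const}|q|^2$. The sum of $1/\Lambda$ over the part of one orbit outside the disc is thus at most
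$$
(1+o(1))\frac2{3G^2}\max_{|v|\le1/2}\Big(4+\sum_{n\in\mathbb Z\setminus\{0\}}\frac1{(n+v)^2}\Big)=(1+o(1))\frac{2\pi^2}{3G^2}=(1+o(1))\frac{K^2}8 .
$$
The outer part of the sum is therefore a nonnegative quadratic form bounded by $(1+o(1))\frac38K\sum_i\|\rho_i\|^2$. Its kernel in position space is $O(\ln L)$.

At a joint, $\rho_i$ equals the corresponding entry of $\xi$, up to sign. At a plate centre inside the face it vanishes, because opposite virtual bonds are collinear. The remaining charges are bounded and sit at the $O(\ell)$ centres on the mirror lines. Separating them by the Cauchy–Schwarz inequality costs a factor $1+1/L$ and an additive term $O(\ell L^2)$.

Divide (12) by six, sum over the faces, and minimize over the interior vertices. This gives
$$
Q\ge\sqrt{6L}\,\omega\sum_er_e-\tfrac32\omega^2\mathcal N-\tfrac12\xi\cdot B\xi-o(\mathcal N),
$$
where $0\le B\le(\frac98+o(1))\omega^2L^2$ and $\operatorname{tr}B=O(bN_C\ln L)$.

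For $\omega^2<\frac89\beta$, Lemma 1 gives $F\ge\frac32(1-\omega^2+\ln\omega^2)-o(1)$. Letting $\omega^2\uparrow u$ proves the lower bound.

**The singularity.** The function $F+\ln\beta$ is concave, and we have just shown that it is locally bounded. Subsequential limits therefore exist. Each limit of $F$ vanishes for $\beta\ge9/8$ and is negative for $\beta<3\ln(12/7)/4\pi^2$.

Let $[\beta_c,\infty)$ be the maximal half-line on which the limit vanishes. The limit cannot be analytic at $\beta_c$. The last assertion follows from the convergence of derivatives of concave functions. $\square$

For comparison, the simulations of [4] at $L=11$ place the transition between $b=12.3$ and $b=12.4$. This is $b/L^2\approx0.10$, which lies in the interval of Theorem 2.

## 7 Summary and Conclusion

We have proved that bending energy on the skeleton alone can produce first-order transitions of a closed, tensionless Gaussian surface in three dimensions. In the rod model, the bending energy and the compartment size jump at the same point, in the thermodynamic limit at finite $L$. Any prescribed number of such transitions occurs when $L$ and $D/L$ are large enough. Their positions, latent heats and size jumps are asymptotically exact, and these asymptotic values are the same for fixed and fluid cores.

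For the skeleton model of [4] itself, we have proved that a transition is present in the large-compartment limit, at a rigidity of order $L^2$.

Several questions remain open. The order of the transition with plate junctions is undetermined, and our estimates do not reach $L=6$ or $L=11$. Rod junctions favour folding neighbouring compartments onto each other, so Theorem 1 concerns the size of the compartments and does not establish a globally flat phase. The fluid model of [4], with two-dimensional bending energy, is not treated here.
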